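\documentclass[reqno, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\Ppr}{\cP_{\mathsf{pr}}}
\newcommand{\Pord}{\cP_{\mathsf{ord}}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\case}[2]{\medskip\noindent\textbf{Case #1} (#2).}

\title{A strengthening of the Murty--Simon bound for diameter-$2$-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

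\begin{abstract}
Das and Fox recently proved the Murty--Simon conjecture, according to which the balanced complete bipartite graph is the unique densest diameter-$2$-critical graph on $n$ vertices. We determine what happens below this maximum. For $n \geq 1000$, a non-bipartite diameter-$2$-critical graph has at most $\floor{(n-1)^2/4}+1$ edges, and the extremal graphs are certain blow-ups of the $5$-cycle. This proves a conjecture of Dailly, Foucaud, and Hansberg in that range. For $n \geq 10^4$, the maximum among graphs containing a triangle is exactly $\floor{(n-2)^2/4}+4$. Both results rest on a stability inequality which holds for every $n$ and is proved by counting triples of vertices.
\end{abstract}

\maketitle

\section{Introduction}

A triangle-free graph with nearly as many edges as Mantel's theorem \cite{Man07} allows has to be bipartite. More precisely, a non-bipartite triangle-free graph on $n$ vertices has at most $\floor{(n-1)^2/4}+1$ edges (see Erd\H{o}s \cite{Erd62}). This value is attained by the blow-ups of the $5$-cycle whose parts have sizes $a,b,c,1,1$ in cyclic order, where $a,b,c \geq 1$ and $b \in \{\floor{(n-3)/2}, \ceil{(n-3)/2}\}$. We write $\cC_5^+$ for this family.

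A graph is \emph{diameter-$2$-critical} if it has diameter $2$ and the removal of any edge increases its diameter. Every triangle-free graph of diameter $2$ has this property, and the Murty--Simon conjecture (see \cite{CH79}) asserts that Mantel's theorem, with its equality case, extends to the larger class. Caccetta and H\"aggkvist \cite{CH79} and Fan \cite{Fan87} obtained the upper bounds $0.27n^2$ and $0.2532n^2$, and F\"uredi \cite{Fur92} established the conjecture for $n$ beyond a tower-type threshold. Das and Fox \cite{DF26} have now proved it in full: for $n \geq 3$, a diameter-$2$-critical graph has at most $\floor{n^2/4}$ edges, and only $K_{\ceil{n/2},\floor{n/2}}$ has that many.

It is natural to ask whether the non-bipartite bound extends as well. F\"uredi \cite[Theorem 7.1]{Fur92} stated without proof that it does for sufficiently large $n$, though his list of extremal graphs was incomplete (see \cite{DFH19}). There is an exception $H_5$ with six vertices and eight edges, and Barefoot, Casey, Fisher, Fraughnaugh, and Harary \cite{BCFFH95} asked whether it is the only one. Balbuena, Hansberg, Haynes, and Henning \cite{BHHH15} conjectured the bound for graphs with no dominating edge, and showed that $\cC_5^+$ is the extremal family in the triangle-free case. Dailly, Foucaud, and Hansberg \cite{DFH19} then conjectured that every non-bipartite diameter-$2$-critical graph other than $H_5$ has at most $\floor{(n-1)^2/4}+1$ edges, with equality only for $\cC_5^+$ and thirteen graphs on at most nine vertices. They proved the bound $\floor{n^2/4}-2$ for such graphs with a dominating edge, and Lin and Wang \cite{LW25} treated large $C_5$-free graphs. A further exception on twelve vertices has since been reported (see \cite{Rad23, RSZ24}), so some lower bound on $n$ is needed. As far as we know, no proof for all large $n$ has appeared. We give one with a modest threshold.

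\begin{theorem} \label{thm:second}
For $n \geq 1000$, every non-bipartite diameter-$2$-critical graph on $n$ vertices has at most $\floor{(n-1)^2/4}+1$ edges. Equality holds exactly for the graphs in $\cC_5^+$.
\end{theorem}

The conjecture is not settled here for smaller $n$. On the other hand, for larger $n$ we can go further, and find exactly how many edges a single triangle costs.

\begin{theorem} \label{thm:triangle}
For $n \geq 10^4$, the maximum number of edges in an $n$-vertex diameter-$2$-critical graph which contains a triangle is $\floor{(n-2)^2/4}+4$.
\end{theorem}

Our third result sharpens the theorem of Das and Fox with no restriction on $n$. Call an edge \emph{triangular} if it lies in a triangle.

\begin{theorem} \label{thm:all-n}
For all $n \geq 3$, an $n$-vertex diameter-$2$-critical graph with $\tau$ triangular edges has at most $\floor{n^2/4} - \tau/39$ edges.
\end{theorem}

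We also show, for every $n$, that a diameter-$2$-critical graph with $n^2/4-t$ edges becomes bipartite after the removal of at most $128t/n$ vertices. This is optimal up to the constant (see Remark \ref{rem:stability}).

From now on, $G$ is a diameter-$2$-critical graph with $n \geq 3$ vertices and $\tau$ triangular edges, and
\[ t = \frac{n^2}{4} - e(G). \]
As in \cite{DF26}, a path $(x,u,y)$ is a \emph{critical $2$-path} if $x$ and $y$ are non-adjacent and $u$ is their only common neighbor. We call an edge $uv$ an \emph{anchor} if it is not triangular, at most two vertices are adjacent to neither $u$ nor $v$, and neither $u$ nor $v$ is the middle vertex of a critical $2$-path. The theorems follow from three lemmas.

\begin{lemma} \label{lem:stability}
We have $\tau \leq 31t$.
\end{lemma}

\begin{lemma} \label{lem:find-anchor}
Suppose that either $n \geq 1000$ and $t \leq n/2$, or $n \geq 10^4$ and $t \leq n$. Then $G$ has an anchor.
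\end{lemma}

\begin{lemma} \label{lem:use-anchor}
If $G$ has an anchor and contains a triangle, then $e(G) \leq \floor{(n-2)^2/4}+4$.
\end{lemma}

Lemma \ref{lem:stability} implies $t \geq 0$, so it gives a new proof of the $\floor{n^2/4}$ bound. We use the theorem of Das and Fox only once, to round $n^2/4$ down in Theorem \ref{thm:all-n}.

\begin{proof}[Proof of Theorem \ref{thm:second} assuming Lemmas \ref{lem:find-anchor} and \ref{lem:use-anchor}]
Let $G$ be non-bipartite with $e(G) \geq \floor{(n-1)^2/4}+1$. Then $t \leq n/2$ and $e(G) > \floor{(n-2)^2/4}+4$, so the two lemmas show that $G$ is triangle-free.

The triangle-free case is known \cite{BHHH15}; we include a short argument. As $G$ has diameter $2$, its shortest odd cycle is an induced $5$-cycle $C = v_1v_2v_3v_4v_5$. Every other vertex has at most two neighbors on $C$, so Mantel's theorem for $G-C$ gives
\[ e(G) \leq \floor{(n-5)^2/4} + 2(n-5) + 5 = \floor{(n-1)^2/4}+1. \]
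Thus equality holds. So $G-C$ is a balanced complete bipartite graph, and each of its vertices has a \emph{type} $i \in \mathbb Z/5\mathbb Z$, meaning that its neighbors on $C$ are $v_{i-1}$ and $v_{i+1}$. Adjacent vertices have consecutive types. Every complete bipartite subgraph of a $5$-cycle is a star, so after relabeling, one side of $G-C$ has type $2$ and the other has types in $\{1,3\}$. Hence $G$ is a blow-up of $C$ with parts of sizes $a,b,c,1,1$. Such a blow-up is diameter-$2$-critical and has $(b+1)(n-2-b)+1$ edges, which meets the bound exactly when it belongs to $\cC_5^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triangle} assuming Lemmas \ref{lem:find-anchor} and \ref{lem:use-anchor}]
If $e(G) > \floor{(n-2)^2/4}+4$, then $t \leq n$, and the two lemmas show that $G$ is triangle-free.

For the lower bound, take a complete bipartite graph with sides $A$ and $B$, where $\abs{A} = \ceil{(n-2)/2}-2$ and $\abs{B} = \floor{(n-2)/2}$, together with a disjoint $4$-cycle $c_1c_2c_3c_4$. Join each vertex of $B$ to two consecutive vertices of the cycle, using each of the four consecutive pairs at least once. This graph has $n$ vertices and $(\abs{A}+2)\abs{B}+4 = \floor{(n-2)^2/4}+4$ edges. It has diameter $2$ and contains triangles. The edges between $A$ and $B$ are not triangular, so removing one increases the diameter. If $b \in B$ is joined to $c_i$ and $c_{i+1}$, then $(b,c_i,c_{i-1})$ and $(b,c_{i+1},c_{i+2})$ are critical $2$-paths, and these paths cover all the remaining edges. So the graph is diameter-$2$-critical.
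\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all-n} assuming Lemma \ref{lem:stability}]
Let $k = \floor{n^2/4}-e(G)$, so that $k \geq 0$ and $t \leq k+1/4$. If $\tau > 0$, then $k \geq 1$ by \cite[Theorem 1.1]{DF26}, and so $\tau \leq 31t \leq 31 \cdot 5k/4 < 39k$.
\end{proof}

Sections \ref{sec:stability}, \ref{sec:find}, and \ref{sec:use} contain the proofs of Lemmas \ref{lem:stability}, \ref{lem:find-anchor}, and \ref{lem:use-anchor}, in that order.

\subsection*{AI Statement} The arguments and the text of this paper were produced by an AI system. None of the proofs relies on a computer search.

\section{Proof of the stability bound} \label{sec:stability}

To prove Lemma \ref{lem:stability}, we compare the number of triangles with the number of triples of vertices spanning exactly one edge. This approach goes back to Caccetta and H\"aggkvist \cite{CH79} and was developed in \cite{Fan87, LM16}. Caccetta and H\"aggkvist conjectured, in effect, that there are always at least three such triples per triangle, and Loh and Ma \cite{LM16} showed that this is false. We will see that any shortfall is outweighed by the deviation of the degrees from $n/2$.

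\subsection{Setup and preliminaries}

We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, and $d(v)$ for its degree. For an edge $uv$, let
\[ c(uv) = \abs{N(u) \cap N(v)} \qquad\text{and}\qquad o(v,u) = \abs{N(v) \setminus N[u]} = d(v)-1-c(uv). \]
Let $m_i$ be the number of unordered triples of vertices spanning exactly $i$ edges. The next two lemmas are standard (see \cite{LM16}).

\begin{lemma} \label{lem:covered}
Each triangular edge lies on a critical $2$-path.
\end{lemma}

\begin{proof}
Removing the edge leaves some pair of vertices at distance more than $2$. These are not the two ends of the edge, because it is triangular. So they are non-adjacent, and all $2$-paths between them use the edge. Distinct $2$-paths with the same ends are edge-disjoint, so there is just one.
\end{proof}

\begin{lemma} \label{lem:identity}
We have $nt = \sum_v (d(v)-n/2)^2 + m_1 - 3m_3$.
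\end{lemma}

\begin{proof}
An edge $uv$ has $n-d(u)-d(v)+c(uv)$ vertices adjacent to neither of its ends. Summing over edges gives $m_1 = ne(G) - \sum_v d(v)^2 + 3m_3$. Now add the identity $\sum_v (d(v)-n/2)^2 = \sum_v d(v)^2 - 2ne(G) + n^3/4$.
\end{proof}

Fix an inclusion-minimal family $\cP$ of (unoriented) critical $2$-paths covering all triangular edges. By minimality, each path in $\cP$ has a triangular edge which lies on no other path in $\cP$. Choose one such edge and call it the \emph{leaf} of the path; call the other edge its \emph{base}. We always write a path in $\cP$ as $(x,u,y)$, where $xu$ is the base and $uy$ is the leaf. Several paths may share a base, but no edge is both a leaf and a base.

For each triangular edge which is a base, choose one path with that base and call it \emph{principal}. All other paths in $\cP$ are \emph{ordinary}. Write $\Ppr$ and $\Pord$ for the two classes. The principal paths are pairwise edge-disjoint, and every triangular edge is either an edge of a principal path or the leaf of an ordinary path, but not both. In particular,
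\begin{equation} \label{eqn:m3}
3m_3 = \sum_{(x,u,y) \in \Ppr} \big(c(ux)+c(uy)\big) + \sum_{(x,u,y) \in \Pord} c(uy).
\end{equation}

\subsection{Conflicts}

A \emph{conflict} is an unordered pair of paths $(x,u,y), (x,u,y') \in \cP$ such that $yy'$ is an edge. Let $L$ be the number of conflicts.

\begin{lemma} \label{lem:m1}
We have
\[ m_1 \geq \sum_{(x,u,y) \in \cP} \left( c(ux)+c(uy)+\frac{o(x,u)+o(y,u)}{2} \right) - L. \]
\end{lemma}

\begin{proof}
Let each path $(x,u,y) \in \cP$ \emph{claim} the triples $\{x,y,z\}$ with $z \in (N(x) \cup N(y)) \setminus \{u\}$. Each of these spans exactly one edge. Such a triple has two non-edges, and a critical $2$-path is determined by its ends, so the triple is claimed at most twice. Give each claimed triple weight $1$, divided equally among the paths claiming it.

The path $(x,u,y)$ receives at least $1/2$ from each of the $o(x,u)+o(y,u)$ choices of $z$ which are not adjacent to $u$. If $z \in N(x) \cap N(u)$, then a second claimant would have ends $z$ and $y$ and middle vertex $u$. It would contain the leaf $uy$, which is impossible; so our path receives $1$. If $z \in N(y) \cap N(u)$, then a second claimant has ends $x$ and $z$ and middle vertex $u$. As $xu$ is not a leaf, this claimant is $(x,u,z)$, and it is in conflict with our path. So our path receives $1$ from each of these $c(uy)$ triples, less $1/2$ for each conflict it belongs to. Summing over $\cP$ proves the lemma.
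\end{proof}

The main point of the argument is that the ordinary paths alone can pay for all conflicts. For an edge $ux$, let $\chi(ux) = \min\{c(ux),1\}$.

\begin{lemma} \label{lem:conflicts}
We have
\[ L \leq \sum_{(x,u,y) \in \Pord} \left( \frac{c(uy)}{3} + \frac{o(y,u)}{2} + \frac{2\chi(ux)}{3} \right). \]
\end{lemma}

\begin{proof}
To the conflict between $(x,u,y)$ and $(x,u,y')$ we associate the triangle $uyy'$. Distinct conflicts have distinct triangles. Indeed, two conflicts with the same triangle would share a leaf, hence a path, and one path together with the triangle determines the other.

Give each ordinary path $(x,u,y)$ a budget of $1/3$ for each triangle containing $uy$, $1/2$ for each vertex of $N(y) \setminus N[u]$, and an extra $2/3$ if its base is triangular. We show that the conflict between $(x,u,y)$ and $(x,u,y')$ can collect at least $1$, with no item of any budget spent twice.

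\case{1}{one of the two paths is principal} The other path has the same base, so it is ordinary and its base is triangular. It pays $1/3$ for the triangle $uyy'$, together with its extra $2/3$. It is asked for the extra amount at most once, because only one principal path has its base.

\case{2}{both paths are ordinary, and $yy'$ is the leaf of an ordinary path} The three edges of $uyy'$ are leaves of three ordinary paths, and each pays $1/3$ for this triangle.

\case{3}{both paths are ordinary, and $yy'$ lies on a principal path} By symmetry, we may assume that this principal path has middle vertex $y'$ and ends $y$ and $z$. Since $z$ is not adjacent to $y$, and $y'$ is their only common neighbor, we have $z \in N(y') \setminus N[u]$. The two paths of the conflict each pay $1/3$ for the triangle, and $(x,u,y')$ also pays $1/2$ for the vertex $z$. This last item is spent only once: the edge $y'z$ lies on only one principal path, so it determines $y$, and hence the conflict.

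\medskip
Since $yy'$ is triangular, these cases are exhaustive.
\end{proof}

Let $\cW$ consist of the ordered triples $(x,u,y)$ for all paths in $\cP$, together with the reversed triples $(y,u,x)$ for the principal paths. The map $(x,u,y) \mapsto uy$ is a bijection from $\cW$ to the set of triangular edges.

\begin{corollary} \label{cor:triples}
The following inequalities hold:
\begin{align}
m_1-3m_3 &\geq \sum_{(x,u,y) \in \cW} \left( \frac{d(x)}{2} - \frac{d(u)+d(y)}{6} \right), \label{eqn:first} \\
m_1-3m_3 &\geq \sum_{(x,u,y) \in \cW} \left( \frac{d(x)}{2} - \frac{c(uy)+1}{2} \right). \label{eqn:second}
\end{align}
\end{corollary}

\begin{proof}
Equation \eqref{eqn:m3} and Lemmas \ref{lem:m1} and \ref{lem:conflicts} bound $m_1-3m_3$ from below by a sum over $\cP$. An ordinary path contributes
\[ c(ux)+\frac{o(x,u)}{2}-\frac{c(uy)}{3}-\frac{2\chi(ux)}{3} \geq \frac{d(x)-1}{2}-\frac{c(uy)}{3}-\frac{\chi(ux)}{6}, \]
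and a principal path contributes
\[ \frac{o(x,u)+o(y,u)}{2} = \frac{d(x)-1-c(uy)}{2}+\frac{d(y)-1-c(ux)}{2}. \]
Leaves are triangular, so $\chi(ux) \leq 1 \leq c(uy)$, and \eqref{eqn:second} follows.

Next, put $f(x,u,y) = (d(x)-1)/2 - c(uy)/3 - c(ux)/6$. An ordinary path contributes at least $f(x,u,y)$, and a principal path contributes exactly $f(x,u,y)+f(y,u,x)$. For any critical $2$-path, $N(u) \cap N(x)$ and $N(u) \cap N(y)$ are disjoint subsets of $N(u) \setminus \{x,y\}$, so $c(ux)+c(uy) \leq d(u)-2$. Also $c(uy) \leq d(y)-1$. Therefore
\[ f(x,u,y) \geq \frac{d(x)-1}{2}-\frac{d(u)-2}{6}-\frac{d(y)-1}{6} = \frac{d(x)}{2}-\frac{d(u)+d(y)}{6}, \]
which gives \eqref{eqn:first}.
\end{proof}

\subsection{Summing over vertices}

Let $K(v)$ be the number of triples in $\cW$ with first vertex $v$, and let $D(v)$ be the number of triangular edges at $v$. A triple starting at $v$ is determined by its last vertex, which is not adjacent to $v$. Thus
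\[ K(v) \leq n-d(v), \qquad D(v) \leq d(v), \qquad \sum_v K(v) = \tau, \qquad \sum_v D(v) = 2\tau. \]
Set $\alpha = (\sqrt2-1)/2 = 0.20710\ldots$ and $\beta = 1-\sqrt{5/6} = 0.08712\ldots$.

\begin{lemma} \label{lem:vertex}
If $0 \leq K \leq n-d$ and $0 \leq D \leq d$, then
\[ \left(d-\frac n2\right)^2 + K\left(\frac d2-\alpha n\right) + D\left(\beta n-\frac d6\right) \geq 0. \]
\end{lemma}

\begin{proof}
Since $2\alpha < 6\beta$, the coefficients of $K$ and $D$ cannot both be negative. So it is enough to check $(K,D) = (n-d,0)$ and $(K,D) = (0,d)$. In these two cases the expression equals
\[ \frac12\left(d-n+\frac{n}{\sqrt2}\right)^2 \qquad\text{and}\qquad \left(\sqrt{\frac56}\,d-\frac n2\right)^2, \]
respectively.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stability}]
By Lemma \ref{lem:identity}, inequality \eqref{eqn:first}, and Lemma \ref{lem:vertex},
\begin{align*}
nt &\geq \sum_v \left( \left(d(v)-\frac n2\right)^2 + \frac{K(v)d(v)}{2} - \frac{D(v)d(v)}{6} \right) \\
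&\geq \alpha n\sum_v K(v) - \beta n \sum_v D(v) = (\alpha-2\beta)n\tau.
\end{align*}
Finally, $\alpha-2\beta > 0.0328 > 1/31$.
\end{proof}

When $\tau$ is much smaller than $n^2$, inequality \eqref{eqn:second} gives a better constant. We need this only to keep the thresholds in Lemma \ref{lem:find-anchor} low.

\begin{lemma} \label{lem:bootstrap}
We have $nt \geq \tau\big(\alpha n-\sqrt{\tau/2}\big)$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:identity}, inequality \eqref{eqn:second}, and Lemma \ref{lem:vertex} with $D=0$ give $nt \geq \alpha n\tau-(3m_3+\tau)/2$. Now
\[ 3m_3+\tau = \sum_v \left( e(N(v))+\frac{D(v)}{2} \right). \]
Each edge inside $N(v)$ is triangular, and both its ends are joined to $v$ by triangular edges. So the summand is at most $\min\{\tau, D(v)^2/2\} \leq D(v)\sqrt{\tau/2}$, and the sum is at most $2\tau\sqrt{\tau/2}$.
\end{proof}

\section{Finding an anchor} \label{sec:find}

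This section proves Lemma \ref{lem:find-anchor}. We first split the vertices into two sides with few edges inside them. We then show that without an anchor, too many edges would be missing between the sides.

\subsection{A large bipartite subgraph}

Let $G_0$ be the spanning subgraph of $G$ formed by the non-triangular edges. It is triangle-free and has $n^2/4-T$ edges, where $T = t+\tau$.

\begin{lemma} \label{lem:bipartite}
There is a partition $V(G) = X \cup Y \cup R$ such that $X$ and $Y$ are independent in $G$ and $r = \abs{R} \leq 4T/n$. Moreover, if $s = \sqrt T+r/2$, then at most $s^2$ pairs in $X \times Y$ are not edges of $G_0$, and $h = \min\{\abs X,\abs Y\}$ is at least $(n-r)/2-s$.
\end{lemma}

\begin{proof}
If $G_0$ has no edges, take $X=Y=\emptyset$. Otherwise, by the Cauchy--Schwarz inequality, some edge of $G_0$ has ends whose degrees in $G_0$ sum to at least $4e(G_0)/n = n-4T/n$. Let $X$ and $Y$ be the neighborhoods of these ends in $G_0$. They are disjoint and independent in $G$, since no edge of $G_0$ is in a triangle of $G$.

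Let $\Delta$ be the maximum degree of $G_0$. As $G_0$ is triangle-free, $e(G_0) \leq \Delta(n-\Delta)$, so $\Delta \leq n/2+\sqrt T$. Let $M$ be the number of pairs in $X \times Y$ which are not edges of $G_0$, and let $\eta = (n-r)/2-h$. Then
\[ \frac{n^2}{4}-T \leq \abs X\abs Y-M+r\Delta \leq \frac{(n-r)^2}{4}-\eta^2-M+\frac{rn}{2}+r\sqrt T. \]
This rearranges to $M+\eta^2 \leq s^2$, which gives both remaining claims.
\end{proof}

\begin{remark} \label{rem:stability}
By Lemma \ref{lem:stability} we have $T \leq 32t$, so removing at most $128t/n$ vertices makes $G$ bipartite. To see that the order of magnitude is right, subdivide $j$ disjoint edges of $K_{m,m}$, where $m \geq 2j$, and add edges until the graph is maximal triangle-free. The result is diameter-$2$-critical, has $t \leq jn/2$, and contains $j$ disjoint $5$-cycles.
\end{remark}

\subsection{Extending the bipartition}

Fix $X$, $Y$, $R$, $r$, $s$, and $h$ as in Lemma \ref{lem:bipartite}, and assume $h>0$. Extend $X$ and $Y$ to a partition of $V(G)$ into \emph{sides} $A \supseteq X$ and $B \supseteq Y$, placing $w \in R$ in $A$ exactly when $\abs{N(w) \cap X} \leq \abs{N(w) \cap Y}$. An edge is \emph{inner} if its ends are on the same side. Let $I$ be the number of inner edges, let $\mu$ be the number of non-adjacent pairs in $A \times B$, and let $\delta = n/2-\min\{\abs A,\abs B\}$. Since $e(G) = \abs A\abs B-\mu+I$,
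\begin{equation} \label{eqn:cut}
\mu+\delta^2 = t+I.
\end{equation}

\begin{lemma} \label{lem:inner}
We have
\[ I \leq \binom r2+\frac{rs^2+s\mu}{h}. \]
Furthermore, each of $X$ and $Y$ has at most $\omega = (s^2+s\mu)/h$ vertices which lie on inner edges.
\end{lemma}

\begin{proof}
For $w \in R \cap A$, let $p(w)$ and $q(w)$ be its numbers of neighbors in $X$ and $Y$, and let $b(w) = \abs Y-q(w)$. For $w \in R \cap B$, make the same definitions with $X$ and $Y$ exchanged. Then $q(w)+b(w) \geq h$ and $\sum_{w \in R} b(w) \leq \mu$. No edge of $G_0$ joins two neighbors of $w$, so $p(w)q(w) \leq s^2$. Since $p(w) \leq q(w)$, we get $p(w) \leq s$, and therefore
\[ hp(w) \leq p(w)q(w)+p(w)b(w) \leq s^2+sb(w). \]
The first claim follows, because $I \leq \binom r2+\sum_{w \in R}p(w)$.

Let $S$ be the set of vertices of $X$ on inner edges, and for each $x \in S$ choose a neighbor $w_x \in R \cap A$. No edge of $G_0$ joins $x$ to $N(w_x) \cap Y$, so $\sum_{x \in S} q(w_x) \leq s^2$. Each $w$ is chosen at most $p(w) \leq s$ times, so $\sum_{x \in S} b(w_x) \leq s\mu$. Adding these gives $h\abs S \leq s^2+s\mu$. The same argument applies to $Y$.
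\end{proof}

\subsection{Choosing the edge}

We use a special case of Bollob\'as's set-pairs inequality \cite{Bol65}: if $P_1,\dots,P_k$ and $Q_1,\dots,Q_k$ are sets of size at most $2$, and $P_i \cap Q_j$ is empty exactly when $i=j$, then $k \leq \binom42 = 6$.

\begin{lemma} \label{lem:no-anchor}
If $h > \omega+6$ and $G$ has no anchor, then $\mu+\delta^2 \geq 3(n/2-r-\omega-7)$.
\end{lemma}

\begin{proof}
Let $X' \subseteq X$ and $Y' \subseteq Y$ consist of the vertices on no inner edge. For such a vertex $v$, let $Q(v)$ be its set of non-neighbors on the opposite side. Call $v$ \emph{special} if $\abs{Q(v)} \leq 2$ and $v$ is the middle vertex of a critical $2$-path; in that case let $P(v)$ be the pair of ends of one such path. Then $P(v)$ lies on the opposite side and is disjoint from $Q(v)$. It meets $Q(v')$ for every other special vertex $v'$ on the side of $v$, because the path is critical. So each side has at most six special vertices. Remove them from $X'$ and $Y'$ to obtain sets $X''$ and $Y''$, each of size at least $h-\omega-6 > 0$.

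Any $x \in X''$ and $y \in Y''$ have no common neighbor, so they are adjacent, as $G$ has diameter $2$. The edge $xy$ is not triangular, and the vertices adjacent to neither end form the set $Q(x) \cup Q(y)$. Since $x$ and $y$ are not special and $xy$ is not an anchor, we must have $\abs{Q(x)}+\abs{Q(y)} \geq 3$. Apply this to vertices minimizing $\abs{Q(x)}$ and $\abs{Q(y)}$. As $X'' \times Y''$ contains no non-adjacent pair, we get
\[ \mu \geq \sum_{x \in X''}\abs{Q(x)}+\sum_{y \in Y''}\abs{Q(y)} \geq 3(h-\omega-6). \]
The lemma now follows from $h \geq n/2-\delta-r$ and $\delta^2-3\delta \geq -3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:find-anchor}]
If $\tau \leq kn$, then Lemma \ref{lem:bootstrap} gives
\[ \tau \leq \frac{t}{0.207-\sqrt{k/(2n)}} \]
whenever the denominator is positive. We start from Lemma \ref{lem:stability} and apply this twice. When $n \geq 1000$ and $t \leq n/2$, the successive bounds on $\tau$ are $15.5n$, $4.21n$, and $3.11n$. When $n \geq 10^4$ and $t \leq n$, they are $31n$, $6n$, and $5.3n$.

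By \eqref{eqn:cut} and Lemma \ref{lem:inner}, we also have
\begin{equation} \label{eqn:mu}
\left(1-\frac sh\right)(\mu+\delta^2) \leq t+\binom r2+\frac{rs^2}{h}.
\end{equation}
Lemma \ref{lem:bipartite}, inequality \eqref{eqn:mu}, and the definition of $\omega$ now give the following bounds, each row using only those above it.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{r|c|c}
 & n \geq 1000,\ t \leq n/2 & n \geq 10^4,\ t \leq n \\ \hline
T \leq & 3.61n & 6.3n \\
r \leq & 14 & 25 \\
s^2 \leq & 4.51n & 7n \\
s \leq & 0.068n & 0.027n \\
h \geq & 0.425n & 0.47n \\
s/h \leq & 0.16 & 0.06 \\
s^2/h \leq & 11 & 15 \\
\mu+\delta^2 \leq & 0.89n & 1.14n \\
\omega \leq & 0.16n & 0.07n \\
3(n/2-r-\omega-7) \geq & 0.95n & 1.28n
\end{array}
\]
In both columns $h>\omega+6$ and $\mu+\delta^2 < 3(n/2-r-\omega-7)$. By Lemma \ref{lem:no-anchor}, $G$ has an anchor.
\end{proof}

\section{Graphs with an anchor} \label{sec:use}

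It remains to prove Lemma \ref{lem:use-anchor}. We compare $G$ with the complete bipartite graph between the neighborhoods of the two ends of the anchor. Hanson and Wang \cite{HW03} and Dailly, Foucaud, and Hansberg \cite{DFH19} used a comparison of this kind for dominating edges.

Suppose that $G$ contains a triangle and has an anchor $uv$. We reset our notation, letting $X = N(u)$, $Y = N(v)$, and $Z = V(G) \setminus (X \cup Y)$. These sets partition $V(G)$, and $\abs Z \leq 2$. A \emph{witness} for an edge $ab$ is a vertex $w$ such that $(w,a,b)$ or $(w,b,a)$ is a critical $2$-path. A witness is adjacent to exactly one of $a$ and $b$, and by Lemma \ref{lem:covered} every triangular edge has one.

\begin{lemma} \label{lem:structure}
The following statements hold, as do those obtained by exchanging $X$ and $Y$.
\begin{enumerate}
\item[(a)] No critical $2$-path has both ends in $X$. Consequently, a witness for an edge $ab$ with $a \in X$ and $b \in Y$ is a neighbor of $a$ in $X \cup Z$ or a neighbor of $b$ in $Y \cup Z$.
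\item[(b)] The set $Z$ consists of two vertices $z_1$ and $z_2$.
\item[(c)] If $X$ is not independent, then it spans a single edge $a_1a_2$, whose ends can be labeled so that $N(z_i) \cap X = \{a_i\}$ for $i=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A critical $2$-path with both ends in $X$ would have middle vertex $u$; this proves (a). Suppose $a \in X$ has a neighbor in $X$. Then $ua$ is triangular, and as $u$ is not a middle vertex, there is a critical $2$-path $(u,a,z)$. Here $z \notin X$ because $z$ is not adjacent to $u$, and $z \notin Y$ by (a), since $u \in Y$. So $z \in Z$ and $N(z) \cap X = \{a\}$. Different vertices $a$ need different vertices $z$. Hence if $X$ is not independent, then $\abs Z=2$ and (c) holds.

If $\abs Z \leq 1$, then $X$ and $Y$ are therefore independent, so a triangle has the form $abz$ with $a \in X$, $b \in Y$, and $Z=\{z\}$. By (a), the only possible witness for $ab$ is $z$, which is adjacent to both $a$ and $b$. This contradiction proves (b).
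\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:use-anchor}]
Let $X_i = N(z_i) \cap X$ and $Y_i = N(z_i) \cap Y$. These sets are nonempty, because $z_i$ is at distance $2$ from $u$ and from $v$. Call a non-adjacent pair in $X \times Y$ \emph{missing}, and let $\mu$ be the number of missing pairs. Since $\abs X\abs Y \leq \floor{(n-2)^2/4}$, it suffices to prove
\begin{equation} \label{eqn:goal}
\mu \geq e(X)+e(Y)+e(Z)+\abs{X_1}+\abs{X_2}+\abs{Y_1}+\abs{Y_2}-4.
\end{equation}
We use Lemma \ref{lem:structure}(a) throughout to list the possible witnesses for an edge.

\case{1}{neither $X$ nor $Y$ is independent} Their edges are $a_1a_2$ and $b_1b_2$, where $X_i=\{a_i\}$ and $Y_i=\{b_i\}$. We need $\mu \geq 2+e(Z)$.

Suppose $a_1b_2$ is an edge. Its possible witnesses are $a_2$, $z_1$, $b_1$, and $z_2$, and each fails: the pairs $a_2b_2$, $z_1b_2$, $b_1a_1$, and $z_2a_1$ have the additional common neighbors $z_2$, $b_1$, $z_1$, and $a_2$, respectively. So $a_1b_2$ is not triangular, which forces $a_1b_1$ and $a_2b_2$ to be missing. The same conclusion holds if $a_2b_1$ is an edge. If $a_1b_1$ is an edge, then it is in a triangle with $z_1$, so $a_2$ or $b_2$ is a witness for it. Either way $a_2b_2$ is missing.

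Thus either three of the four pairs $a_ib_j$ are missing, and we are done, or the edges among them are exactly $a_1b_2$ and $a_2b_1$. In the latter situation $\mu \geq 2$, so we may assume $z_1z_2$ is an edge. The edge $a_1a_2$ is in a triangle with $u$, so by symmetry there is a critical $2$-path $(w,a_1,a_2)$. Both $z_1$ and $b_2$ share the neighbor $z_2$ with $a_2$, so $w \in Y \setminus \{b_1,b_2\}$. Then $a_2w$ is a third missing pair.

\case{2}{exactly one of $X$ and $Y$ is independent} Say $X$ spans the edge $a_1a_2$, with $X_i=\{a_i\}$. It is enough to show $\mu \geq \abs{Y_1}+\abs{Y_2}$. If $b \in Y_1$ is adjacent to $a_1$, then $a_1b$ is triangular, and its possible witnesses are $a_2$ and $z_2$. The latter fails, since $a_2$ is a common neighbor of $z_2$ and $a_1$. So $(a_2,a_1,b)$ is critical, and $b$ is adjacent to neither $a_2$ nor $z_2$. The same holds with the indices exchanged. Hence a vertex in exactly one of $Y_1$ and $Y_2$ is non-adjacent to at least one of $a_1$ and $a_2$, and a vertex in both sets is non-adjacent to both. This gives the required bound.

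\medskip
From now on $X$ and $Y$ are independent, so an edge between $X_i$ and $Y_i$ must have $z_{3-i}$ as a witness. Write
\[ p=\abs{X_1 \cap X_2}, \qquad p'=\abs{X_1 \sd X_2}, \qquad q=\abs{Y_1 \cap Y_2}, \qquad q'=\abs{Y_1 \sd Y_2}. \]
The right side of \eqref{eqn:goal} is then $2p+2q+p'+q'+e(Z)-4$.

\case{3}{$X$ and $Y$ are independent, and $z_1z_2$ is an edge} Every vertex of $X_i \cup Y_i$ shares the neighbor $z_i$ with $z_{3-i}$, so $z_{3-i}$ cannot witness an edge between $X_i$ and $Y_i$. Hence all pairs in $X_1 \times Y_1$ and $X_2 \times Y_2$ are missing. If $pq=0$, these two sets of pairs are disjoint, and \eqref{eqn:goal} follows from $\abs{X_i}\abs{Y_i} \geq \abs{X_i}+\abs{Y_i}-1$.

Now let $p,q \geq 1$. The two sets contain at least $pq+pq'+p'q$ pairs. Subtracting the right side of \eqref{eqn:goal} from this number leaves
\[ \sigma = (p-2)(q-2)-1+(p-1)q'+(q-1)p'. \]
The edge $z_1z_2$ is triangular and so has a witness, giving $p'+q' \geq 1$. Thus $\sigma \geq 0$ if $p,q \geq 2$. Otherwise we may assume $q=1$, and then $\sigma=(p-1)(q'-1)$. We are done unless $q'=0$, in which case $Y_1=Y_2=\{b\}$ and we need $p-1$ more missing pairs.

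Take $a \in X_1 \cap X_2$, so that $z_1a$ is triangular. No path $(w,z_1,a)$ is critical, since $w \in X$ is excluded, $z_2$ is adjacent to $a$, and $b$ shares the neighbor $z_2$ with $a$. So some path $(w,a,z_1)$ is critical. Then $w \in Y \setminus \{b\}$, and $a$ is its only neighbor in $X_1$. This supplies $p-1$ new missing pairs.

\case{4}{$X$, $Y$, and $Z$ are all independent} Let $ab$ be an edge with $a \in X_1$ and $b \in Y_1$. Since $z_2$ is a witness for it,
\[ \text{either $b \notin Y_2$ and $N(b) \cap X_2=\{a\}$, \quad or $a \notin X_2$ and $N(a) \cap Y_2=\{b\}$.} \]
The same holds with the indices exchanged. This has two consequences.
\begin{enumerate}
\item[(i)] There are no edges between $X_1 \cap X_2$ and $Y_1 \cap Y_2$.
\item[(ii)] If a vertex of $Y_1 \sd Y_2$ has a neighbor in $X_1 \cap X_2$, then that is its only neighbor in $X_1 \cup X_2$. The same holds with $X$ and $Y$ exchanged.
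\end{enumerate}
Every triangle has one vertex in each of $X$, $Y$, and $Z$. By symmetry, we may therefore assume there is an edge $ab$ with $a \in X_1 \cap X_2$ and $b \in Y_1 \setminus Y_2$. In particular $p,q' \geq 1$.

\case{4a}{$p+p' \geq 2$} By (i) and (ii), we have the following disjoint collections of missing pairs:
\begin{itemize}
\item $p+p'-1$ pairs at $b$;
\item at least $\max\{1,p-1\}$ pairs at each of the other $q'-1$ vertices of $Y_1 \sd Y_2$;
\item $pq$ pairs between $X_1 \cap X_2$ and $Y_1 \cap Y_2$;
\item at least $q-1$ pairs between each vertex of $X_1 \sd X_2$ and $Y_1 \cap Y_2$.
\end{itemize}
Counting just one pair per vertex in the second collection, and ignoring the fourth, gives $p+p'+q'+pq-2$ pairs. Subtracting the right side of \eqref{eqn:goal} leaves $(p-2)(q-1)$, which is negative in only two situations. If $p=1$ and $q \geq 2$, then $p' \geq 1$, and the fourth collection provides the remaining $q-1$ pairs. If $p \geq 3$ and $q=0$, then any vertex of $Y_2$ lies in $Y_1 \sd Y_2$ and differs from $b$, so the second collection provides the remaining $p-2$ pairs.

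\case{4b}{$X_1=X_2=\{a\}$} We need $\mu \geq 2q+q'-2$. Suppose $a$ has a neighbor $b_i \in Y_i$. By (i) we have $b_i \notin Y_{3-i}$, so $z_{3-i}$ is not a witness for the triangular edge $z_ib_i$. No path $(w,z_i,b_i)$ is critical, since $w \in Y$ is excluded and $a$ is adjacent to $b_i$. So there is a critical $2$-path $(w_i,b_i,z_i)$ with $w_i \in X \setminus \{a\}$, and $b_i$ is the only neighbor of $w_i$ in $Y_i$.

For each $i$, it follows that all but at most one vertex of $Y_i$ lies in a missing pair: with $w_i$ if $a$ has a neighbor in $Y_i$, and with $a$ otherwise. This gives at least $q'-2$ missing pairs at $Y_1 \sd Y_2$. Moreover $w_1$ exists, as we can take $b_1=b$, and every vertex of $Y_1 \cap Y_2$ is non-adjacent to both $a$ and $w_1$. This gives $2q$ more missing pairs and completes the proof of \eqref{eqn:goal}.
\end{proof}

\end{document}
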